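\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ass}{Ass}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\renewcommand{\arraystretch}{1.25}

\title{The associated primes of the Mayr-Meyer ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Table of contents:}

Section 1. Notation

Section 2. Reduction to two families of modules

Section 3. Two auxiliary rings

Section 4. Ten more families of associated primes

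Section 5. Doubly exponentially many embedded primes

Section 6. The complete list

\bigskip

This paper finds all the associated primes of the Mayr-Meyer ideals $J(n,d)$, for all $n,d\ge 2$ and in every characteristic. Mayr and Meyer [MM] used these ideals to show that ideal membership can require coefficients whose degrees are doubly exponential in the number of variables; see also Bayer and Stillman [BS] and Koh [K]. Bayer, Huneke and Stillman asked whether this comes from how many associated primes there are, or from the structure of a single one.

Swanson studied the question in four papers. She decomposed $J(1,d)$ in [S1] and found the minimal primes for $n\ge2$ in [S2]. In [S4] she exhibited on the order of $nd^3$ embedded primes. Using [S3], she also gave a list of candidates for the rest, of length doubly exponential in $n$ [S4, Theorem 5.8]. The first question at the end of [S4] asks for the exact set of embedded primes, and in particular whether its size is doubly exponential. Kim and Swanson [KS] later recorded the question about the size as still open.

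Theorem 6.1 below answers both parts. Put $g_0=d$ and $g_r=d^{2^{r-1}}$ for $r\ge1$. Over an algebraically closed field whose characteristic does not divide $d$, the number of embedded primes of $J(n,d)$ is exactly
\begin{align*}
\nu(n,d)={}&50+15d+g_{n-1}+g_{n-2}^2-g_{n-2}\\
&+\sum_{r=1}^{n-2}\bigl(126+30g_r+(n-r)g_r^2\bigr)+\sum_{r=0}^{n-3}(n-r-1)(g_r^3-g_r).
\end{align*}
Thus $\nu(2,d)=d^2+15d+50$, $\nu(3,d)=2d^3+4d^2+42d+176$, and
\[
\nu(n,d)=4\,d^{2^{n-2}}+O\bigl(d^{3\cdot 2^{n-4}}\bigr)\qquad\text{for }n\ge4 .
\]
Some of Swanson's candidates are not associated. On the other hand, for $n\ge3$ one family of embedded primes is missing from her list, and some of its members have height only one less than the dimension of the ring (Remark 6.3). All references to [S1]--[S4] are to the arXiv versions; I have not made the comparison with the journal version of [S4].

The result also bears on the question of Bayer, Huneke and Stillman. When $d$ is a power of the characteristic, there are only $\frac32n(n-1)+171n-277$ embedded primes. The membership bound of [MM] comes from a word problem in a semigroup and holds over every field, so the number of associated primes is not its cause. In contrast, in every characteristic there is one fixed embedded prime whose primary component, however it is chosen, needs a generator of doubly exponential degree (Theorem 6.2).

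The proof is an induction on the levels of $J(n,d)$. That each level reproduces the previous one with a squared exponent is the idea of [MM]. The use of short exact sequences, the ideals $K$ of Section 2, and the recursion among them are from [S3, S4]. The new ingredient is a choice of sequences that introduces no false candidates. In almost all of them some element kills the submodule and is a non-zerodivisor on the quotient, so that the associated primes of the middle module are exactly those of the two ends. The only earlier result on the primes of $J(n,d)$ that is used is the list of minimal primes in [S2], which tells which of the primes found are embedded.

\section{Notation}

Throughout, $n,d\ge2$ and $k$ is an algebraically closed field of any characteristic; for other fields see Remark 6.4. The indices $i,j$ run over $\{1,2,3,4\}$, $\Lambda$ runs over all subsets of this set, and $\Lambda'$ over the non-empty ones. The symbol $\delta_P$ is $1$ if $P$ is true and $0$ otherwise. Set
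\[
A_r=k[b_{ti},c_{ti}\mid r\le t\le n-1],\qquad B_r=A_{r+1}[b_{r1},b_{r2},b_{r3},b_{r4}],\qquad R=A_0[s,f],
\]
with the conventions $A_n=k$ and $b_{ni}=c_{ni}=1$. For elements $\sigma,\varphi$ of an $A_r$-algebra define ideals $H_n(\sigma,\varphi)=(0)$ and, for $r<n$,
\begin{align*}
H_r(\sigma,\varphi)={}&\bigl(\varphi c_{r1}-\sigma c_{r2},\ \varphi c_{r4}-\sigma c_{r3},\ \sigma(c_{r3}-c_{r2}),\ \varphi(c_{r2}b_{r1}-c_{r3}b_{r4})\bigr)\\
&+\bigl(\varphi c_{r2}c_{r+1,i}(b_{r2}-b_{r+1,i}b_{r3})\bigr)+H_{r+1}(\sigma c_{r1},\sigma c_{r4}).
\end{align*}
Each generator is a linear form in $\sigma,\varphi$, and also in $c_{r1},\dots,c_{r4}$. The Mayr-Meyer ideal is
\[
J=J(n,d)=\bigl(c_{0i}(s-fb_{0i}^d)\bigr)+H_0(s,f)\subseteq R .
\]
Unwinding the recursion gives exactly the generators in [S4, Section 1].

Put $e_r=d^{2^r}$ and $g_0=h_0=d$. For $r\ge1$ put $g_r=e_{r-1}$ and $h_r=1$. So $h_r\mid g_r\mid e_r$. We use the ideals
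\begin{gather*}
C_r=(c_{r1},\dots,c_{r4}),\qquad \fb_r=(b_{r1},\dots,b_{r4}),\qquad D_r=(c_{ri}-c_{rj}),\\
T_r=(s,f)+C_0+\dots+C_r+\fb_0+\dots+\fb_{r-1},\\
\fp_{r\Lambda}=(c_{ri}\mid i\notin\Lambda)+(b_{ri}-b_{rj}\mid i,j\in\Lambda),\qquad
\fp_{r\Lambda}(\alpha)=(c_{ri}\mid i\notin\Lambda)+(b_{ri}-\alpha\mid i\in\Lambda),
\end{gather*}
for $r<n$. Note that $R/T_r=B_r$. For $1\le r\le t\le n$ and $\alpha\in k$ define
\[
\Pi_{rr}(\alpha)=C_r\ \ (r<n),\qquad \Pi_{nn}(\alpha)=(1-\alpha),\qquad
\Pi_{rt}(\alpha)=D_r+(b_{ri}-\alpha)+\Pi_{r+1,t}(1)\ \ (r<t).
\]
These are primes of height $7(t-r)+4\delta_{t<n}$, except that $\Pi_{nn}(\alpha)$ is the unit ideal for $\alpha\ne1$. \emph{The unit ideal is to be dropped from every list of primes below.}

Let $F_r$ be the ideal generated by $C_r$ in $A_r[\theta_r]/\bigl(c_{ri}(\theta_r-b_{ri}^{h_r})\bigr)$, where $\theta_r$ is a new variable. As an $A_r$-module it is generated by the $c_{ri}$.

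Most arguments concern one level $r$ and the next one. Once $r$ is fixed we abbreviate
\begin{gather*}
(x,p,q,y)=(b_{r1},b_{r2},b_{r3},b_{r4}),\qquad (w,u,v)=(c_{r1},c_{r2},c_{r3}),\qquad (e,g,h)=(e_r,g_r,h_r),\\
b_i=b_{r+1,i},\quad c_i=c_{r+1,i},\quad \theta=\theta_{r+1},\quad A=A_{r+1},\quad B=B_r=A[x,y,p,q],\\
\fb=\fb_r,\quad C=C_{r+1},\quad F=F_{r+1},\quad \fp_\Lambda=\fp_{r+1,\Lambda},\quad \fp_\Lambda(\alpha)=\fp_{r+1,\Lambda}(\alpha),\\
\Delta_m=(x^m-y^m,\ y^m-q^m,\ p^m-q^m).
\end{gather*}
For $r\le n-2$, the \emph{positive part} $Y_+$ of a module $Y$ graded by the degree in $c_1,\dots,c_4$ is its part of positive degree. Suppose that an ideal is generated by squarefree monomials in the $c_i$ times polynomials not involving the $c_i$. Then the ideal of coefficients of a given monomial in the $c_i$ depends only on the support $\Lambda$ of that monomial. We call it the \emph{$\Lambda$-piece} of the ideal, and we speak likewise of the pieces of the quotient ring.

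A tuple of roots of unity is \emph{admissible} if its entries are not all equal, or if the characteristic of $k$ divides $d$. The notion arises as follows. Let $m>1$ be a power of $d$, and localize $k[\xi_1,\dots,\xi_a]/(\xi_1^m-1,\dots,\xi_a^m-1)$ at a point $(\alpha_1,\dots,\alpha_a)$. Then $(\xi_1-1,\dots,\xi_a-1)$ is non-zero exactly when $(1,\alpha_1,\dots,\alpha_a)$ is admissible. For $a\ge2$, the ideal $(\xi_1-\xi_2,\dots,\xi_1-\xi_a)$ is non-zero exactly when $(\alpha_1,\dots,\alpha_a)$ is admissible.

The first four of the following facts are standard.

\begin{fact}
If $0\to Y'\to Y\to Y''\to0$ is exact, then $\Ass Y'\subseteq\Ass Y\subseteq\Ass Y'\cup\Ass Y''$. A prime in $\Ass Y''$ at which $Y'$ vanishes lies in $\Ass Y$. In particular, if an element kills $Y'$ and is a non-zerodivisor on $Y''$, then $\Ass Y$ is the disjoint union of $\Ass Y'$ and $\Ass Y''$. We then say that the element \emph{separates} the sequence.
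\end{fact}

\begin{fact}
$(I+aI'):a=(I:a)+I'$. The associated primes of $Y$ that contain $a$ are those of $0:_Ya$.
\end{fact}

\begin{fact}
If $S\to S'$ is a map of Noetherian rings and $Y$ is an $S'$-module, then $\Ass_SY$ consists of the contractions of the primes in $\Ass_{S'}Y$. In particular, if $S'$ is a polynomial ring over $S$ whose variables act nilpotently on $Y$, then $\Ass_{S'}Y$ is obtained by adding these variables to the primes in $\Ass_SY$.
\end{fact}

\begin{fact}
If $Y$ and $Y'$ are finitely generated modules over two affine $k$-algebras, then the associated primes of $Y\otimes_kY'$ are the $P+P'$ with $P\in\Ass Y$ and $P'\in\Ass Y'$.
\end{fact}

\begin{fact}
Let $1\le r<n$. The associated primes of $F_r$ are the $\fp_{r\Lambda'}(\theta_r)$ over $A_r[\theta_r]$, and the $\fp_{r\Lambda'}$ over $A_r$. If $0\ne\psi\in k[\theta_r]$, then $\Ass_{A_r}(F_r/\psi F_r)=\{\fp_{r\Lambda'}(\alpha)\mid\psi(\alpha)=0\}$.

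Indeed, the substitution $b_{ri}\mapsto b_{ri}+\theta_r$ turns $F_r$ into the tensor product of $k[\theta_r]$ with the ideal $C_r$ of the reduced ring $A_r/(c_{ri}b_{ri})$. The associated primes of that ideal are the fifteen $\fp_{r\Lambda'}(0)$.
\end{fact}

\begin{fact}
Let $1\le r\le n$. Let $\cA$ be a finite-dimensional $k$-algebra, $\fa$ an ideal of $\cA$, and $\tau$ a unit of $\cA$, with $\tau=1$ if $r=n$. Put $O_r(\tau)=(c_{ri}(b_{ri}-\tau))+H_r(1,1)$. Then the associated primes of the ideal generated by $\fa$ in $(\cA\otimes A_r)/O_r(\tau)$, as a module, are the
\[
\mathfrak m+\Pi_{rt}(\tau\bmod\mathfrak m),\qquad \mathfrak m\in\operatorname{Supp}\fa,\quad r\le t\le n.
\]
This is trivial for $r=n$. For $r<n$ we have $O_r(\tau)=D_r+c_{r1}\bigl((b_{ri}-\tau)+O_{r+1}(1)\bigr)$, so translating the $b_{ri}$ reduces to the case $\tau=1$. By descending induction,
\[
O_r(1)=C_r\cap\bigl(D_r+(b_{ri}-1)+O_{r+1}(1)\bigr)=\bigcap_{t=r}^n\Pi_{rt}(1).
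\]
These primes are incomparable, and Fact 1.4 finishes the proof.
\end{fact}

\section{Reduction to two families of modules}

Fix $r\in\{0,\dots,n-1\}$. Let $L_r$ be the ideal of $A_r$ given by the following linear forms in the $c_{ri}$:
\[
L_r=\bigl(w-p^eu,\ c_{r4}-q^ev,\ w-c_{r4},\ xu-yv,\ c_i(p-b_iq)u\bigr)+wH_{r+1}(x^e,y^e).
\]
Comparing generators shows that in any $A_r$-algebra,
\begin{equation}\label{HL}
\text{if }\sigma c_{ri}=\varphi b_{ri}^{e_r}c_{ri}\text{ for all }i,\text{ then }H_r(\sigma,\varphi)=\varphi L_r .
\end{equation}
Let $M_r$ be the part of $A_r/L_r$ of degree one in the $c_{ri}$. It is a $B$-module generated by $u$ and $v$. Define
\[
E_{r,m}=\Delta_mw+B\,x(p^m-q^m)u\subseteq M_r,\qquad
S_r=\frac{A_r[\theta_r]}{(c_{ri}(\theta_r-b_{ri}^{h}))+L_r},\qquad N_r=C_rS_r .
\]
Then $E_{r,m}\subseteq Bu$, and $E_{r,m'}\subseteq E_{r,m}$ when $m\mid m'$. This section reduces the problem to the modules $N_r$ and $E_{r,1}/E_{r,g_r}$.

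For a set $\Sigma\subseteq\mathbb N$ containing $0$, let $L_r(\Sigma)$ be the $A_r$-submodule $\sum_{m\in\Sigma}\theta_r^mL_r$ of $F_r$. Thus $N_r=F_r/L_r(\mathbb N)$.

\begin{lemma}
In degrees at least $2$ in the $c_{ri}$, the module $F_r/L_r(\Sigma)$ agrees with $N_r$. In degree one it is $M_r$ if $\Sigma=\{0\}$, and it is $M_r/E_{r,mh}$ if $\Sigma$ has a positive element $m$ that divides all its elements.
\end{lemma}

\begin{proof}
The first claim holds because $c_{ri}\theta_r=c_{ri}b_{ri}^h$. If a generator $\ell$ of $L_r$ involves only one $c_{ri}$, then $\theta_r^m\ell\in B\ell$. The remaining four generators have the form $\ell=ac_{ri}-a'c_{rj}$ with $a,a'\in B$, and
\[
\theta_r^m\ell=b_{rj}^{mh}\ell+(b_{ri}^{mh}-b_{rj}^{mh})\,ac_{ri}.
\]
In $M_r$ the last summands of these four expressions generate $E_{r,mh}$.
\end{proof}

\begin{proposition}
$\Ass(R/J)$ is the disjoint union of the following three sets: $\{(s,f),\,C_0\}$; the set $\Ass_R N_0[f]$, where $s$ acts as $\theta_0f$; and $\{T_0+P\mid P\in\Ass_{B_0}E_{0,d}\}$. Multiplication by $f$ embeds $E_{0,d}$ in $R/J$.
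\end{proposition}

\begin{proof}
We have $J\subseteq(s,f)C_0=(s,f)\cap C_0$. Let $X=(s,f)C_0/J$. The elements $c_{0i}(s-fb_{0i}^d)$ of $J$ show that $X$ vanishes at $C_0$. The elements $s(c_{03}-c_{02})$ and $fc_{01}-sc_{02}$ show that it vanishes at $(s,f)$. So $\Ass(R/J)$ is the disjoint union of $\{(s,f),C_0\}$ and $\Ass X$.

The substitution $s\mapsto\theta_0f$ identifies the ideal $(s,f)C_0$ of $R/(c_{0i}(s-fb_{0i}^d))$ with $fF_0[f]$. Indeed, in a multidegree in the $c_{0i}$ with support $\Lambda'$, both are $f\cdot\bigl(B_0/(b_{0i}^d-b_{0j}^d\mid i,j\in\Lambda')\bigr)[f]$. By \eqref{HL} the image of $J$ is generated by $fL_0$. Hence
\[
X=\bigoplus_{a\ge0}f^{a+1}\,F_0/L_0(\{0,\dots,a\}).
\]
Lemma 2.1 now gives an exact sequence $0\to fE_{0,d}\to X\to fN_0[f]\to0$. The kernel lies in degree one in $s,f$ and in degree one in the $c_{0i}$, so $T_0$ kills it. Thus $f$ separates the sequence.
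\end{proof}

Since $q^e,y$ is a regular sequence, the annihilator of $u$ in $M_r$ is
\[
I=I^\circ+p^eH_{r+1}(x^e,y^e),\qquad\text{where }I^\circ=\bigl(xq^e-yp^e,\ c_i(p-b_iq)\bigr).
\]

\begin{proposition}
For $r=n-1$ the only associated prime of $E_{r,g}$ is $(x-y,p-q)$, and it is the annihilator of $(y^g-q^g)w$. For $r\le n-2$, the set $\Ass_BE_{r,g}$ is the disjoint union of the following:
\begin{enumerate}
\item[(a)] the primes $C+(xq^e-yp^e)$ and $\fp_{\Lambda'}+(x,y)+(p-b_iq\mid i\in\Lambda')$;
\item[(b)] $\Ass_BN_{r+1}[y,q]$, where $x$ acts as $\theta^ey$ and $p$ as $\theta q$;
\item[(c)] $\Ass_B(E_{r+1,1}/E_{r+1,e})[y]$, where $C,p,q$ act as zero and $x$ as $b_2^ey$;
\item[(d)] the primes $\fb+C+P$ with $P\in\Ass_{B_{r+1}}E_{r+1,e}$;
\item[(e)] if $r\ge1$, the primes $\fp_{\Lambda'}+(p,q)$.
\end{enumerate}
Moreover, multiplication by $y^ew$ embeds $E_{r+1,e}$ in $E_{r,g}$.
\end{proposition}

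\begin{proof}
Let $K=I:p^e$ be the annihilator of $w$. If $r=n-1$, then $I=(p-q,\,q^e(x-y))$. So $K=(p-q,x-y)$ and $E_{r,g}=\Delta_gw$, which proves the first statement. Now let $r\le n-2$.

\emph{Step 1: the ideal $K$.} Put
\[
K^\circ=I^\circ+\bigl(c_i(x-b_i^ey),\ c_ic_j(b_i-b_j)\bigr).
\]
Its $\emptyset$-piece is $(xq^e-yp^e)$, and its $\Lambda'$-piece is $(p-b_iq,\,x-b_i^ey,\,b_i-b_j\mid i,j\in\Lambda')$. These are primes not containing $p$. The $\Lambda'$-piece of $I^\circ$ contains $p-b_iq$, $q(b_i-b_j)$ and $q^e(x-b_i^ey)$ for $i,j\in\Lambda'$, so $p^eK^\circ\subseteq I^\circ$. Hence $I^\circ:p^e=K^\circ$, and by Fact 1.2,
\[
K=K^\circ+H_{r+1}(x^e,y^e).
\]
This is the ideal $K(n-r,e)$ of [S3]. The pieces show that $(B/K^\circ)_+=F[y,q]$, with $x=\theta^ey$ and $p=\theta q$. Modulo $K^\circ$ we have $x^ec_i=y^eb_i^{e^2}c_i$, so \eqref{HL} gives $K=K^\circ+y^eL_{r+1}$.

\emph{Step 2: $\Ass(B/K)$ is the disjoint union of (a)--(d).} Let $X=y^eC\,(B/K)$. The quotient of $B/K$ by $X$ has positive part $F[y,q]/y^eF[y,q]$, and modulo this part it is the domain $B/(C+(xq^e-yp^e))$. By Facts 1.3--1.5, the associated primes of these two modules are the primes in (a).

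The module $(B/K)_+$ vanishes at $C+(xq^e-yp^e)$, because $p-b_iq$ kills $c_i$. The module $X$ vanishes at the other primes in (a), because it is killed by $c_1-c_4$ and $b_1c_2-b_4c_3$, and none of these primes contains both elements. So $\Ass(B/K)$ is the disjoint union of (a) and $\Ass X$.

By Step 1,
\[
X=\bigoplus_{a,l\ge0}y^{e+a}q^l\;F/L_{r+1}\bigl(\{ea'+l'\mid 0\le a'\le a,\ 0\le l'\le l\}\bigr).
\]
By Lemma 2.1, the kernel of the surjection $X\to y^eN_{r+1}[y,q]$ is
\[
Z'=y^eE_{r+1,1}\oplus\bigoplus_{a\ge1}y^{e+a}\,E_{r+1,1}/E_{r+1,e}.
\]
It has degree zero in $p,q$ and degree one in the $c_i$, so it is killed by $p$, $q$ and $C$. Its elements are represented by multiples of $c_2$, so $x$ acts on it as $b_2^ey$. The submodule $Z=y^eE_{r+1,e}$ of $Z'$ is killed by $\fb+C$, and $Z'/Z$ is the module in (c). The sequence given by $Z'\subseteq X$ is separated by $q$, and the one given by $Z\subseteq Z'$ is separated by $y$.

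\emph{Step 3: $\Ass(B/K)\subseteq\Ass E_{r,g}$.} We have $B/K\cong Bw$ and $\Delta_gw\subseteq E_{r,g}$. No prime in (a), (b) or (c) contains $y^g-q^g$, so all of these are associated to $E_{r,g}$.

For (d), and for the embedding in the statement, it suffices to show that $Z$ is zero modulo $K+\Delta_g$. Since $g\mid e$, modulo this ideal
\[
y^ec_i(b_i^e-1)=q^ec_i(b_i^e-1)=c_i(p^e-q^e)=0 .
\]
As $y^eL_{r+1}\subseteq K$, the element $y^ec_1$ is a multiple of every $y^ec_i$ modulo $K$, and $y^eb_1c_2$ is a multiple of both $y^ec_2$ and $y^ec_3$. So the generators $y^ec_1(b_i^e-b_j^e)$ and $y^eb_1c_2(b_2^e-b_3^e)$ of $Z$ vanish modulo $K+\Delta_g$.

\emph{Step 4: the remaining primes.} If $r=0$, then $g=e$ and $x(p^e-q^e)u=(x-y)w$. So $E_{r,g}\subseteq Bw$, and the proof is complete.

Let $r\ge1$, so that $g<e$. Identify $Bu$ with $B/I$, and grade it also by the degree in $p,q$. Then $E_{r,g}$ lies in the ideal $Y=(p^e,xp,xq)$ of $B/I$. The quotient $Y/Y_+$ embeds in $B/(C+(xq^e-yp^e))$. In degrees at least $e$ the module $Y_+$ lies in $Bw$, because $c_ixp^lq^{e-l}=c_ib_i^lyp^e$. In degree $l$ with $1\le l<e$, the module $(B/I)_+$ equals $q^lF[x,y]$. Filtering $Y_+$ by the degree shows that every associated prime of $Y$ is in $\Ass(B/K)$ or in (e).

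Conversely, $E_{r,g}$ contains the $A[x,y]$-module generated by the elements $x(p^g-q^g)\,q^{e-1-g}(x-b_i^ey)c_i$. This module is
\[
q^{e-1}x(\theta^g-1)(x-\theta^ey)F[x,y]\cong F[x,y].
\]
It is killed by $p$ and $q$, since $q^ec_i(x-b_i^ey)\in I$. So the primes in (e) are associated. They differ from the primes in (a)--(d), because any of those that contains $q$ also contains $C$.
\end{proof}

Note that $e_r=g_{r+1}$ and $T_r+\fb+C=T_{r+1}$. So the two propositions can be iterated, and they prove:

\begin{theorem}
$\Ass(R/J)$ is the disjoint union of $\{(s,f),C_0\}$, the primes in the table below, the primes coming from $N_0,\dots,N_{n-1}$, and the primes coming from $E_{r,1}/E_{r,g_r}$ for $1\le r\le n-1$. \qed
\end{theorem}

\begin{center}
\begin{tabular}{|l|l|l|l|}\hline
prime (in the abbreviations of level $r$)& levels & height & in [S4]\\ \hline\hline
$W_1=T_r+C+(xq^e-yp^e)$ & $0\le r\le n-2$ & $8r+11$ & $Q_6$\\
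$W_2=T_r+\fp_{\Lambda'}+(x,y)+(p-b_iq\mid i\in\Lambda')$ & $0\le r\le n-2$ & $8r+12$ & $Q_5$\\
$W_3=T_r+\fp_{\Lambda'}+(p,q)$ & $1\le r\le n-2$ & $8r+11$ & $Q_{14}$\\
$W_4=T_r+(x-y,p-q)$ & $r=n-1$ & $8n$ & $Q_{24}$\\ \hline
\end{tabular}
\end{center}

\section{Two auxiliary rings}

Fix $r\in\{0,\dots,n-1\}$, and let $m$ be $h$ or $g$, so that $m\mid e$. The modules left over in Theorem 2.4 are built from ideals in two rings. The first ring is
\[
\Gamma=A[p,q]/\bigl(p^e,\ c_i(p-b_iq)\bigr),\qquad\text{with quotient }\Gamma_m=\Gamma/(p^m-q^m).
\]
The second is $B/K_m$, where $G_m=(c_i(b_i^m-1))$ and
\[
K_m=(x-y)+\Delta_m+\bigl(c_i(p-b_iq),\ c_ic_j(b_i-b_j)\bigr)+yG_m+y^eH_{r+1}(1,1).
\]
They arise from the following ideal of $B[u,v]$:
\begin{align*}
\fa_m&=\fa'_m+p^e\bigl((x-y,u-v)+\Delta_m+H_{r+1}(x^e,y^e)\bigr),\quad\text{where}\\
\fa'_m&=\bigl(c_i(p-b_iq),\ xu-yv\bigr)+(x,v)(p^m-q^m).
\end{align*}
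Let $I_m=\fa_m\cap B$ be its part of degree zero in $u,v$. Since $xq^e-yp^e\equiv p^e(x-y)$ modulo $x(p^m-q^m)$, the isomorphism $B/I\cong Bu$ carries $I_m/I$ onto $E_{r,m}$. Put $\Omega=k[x,y,u,v]/(xu-yv)$.

\begin{lemma}
$\fa_m:p^e=K_m+(u-v)+uG_m$, and $I_m:p^e=K_m$.
\end{lemma}

\begin{proof}
Let $\Gamma^\circ=A[p,q]/(c_i(p-b_iq))$. As an $A[p,q]$-module,
\[
B[u,v]/\fa'_m=\bigl(\Gamma^\circ\otimes k[y,u]\bigr)\oplus\bigl(\Gamma^\circ/(p^m-q^m)\otimes(x,v)\Omega\bigr).
\]
We claim that the annihilator of $p^e$ is $(c_ic_j(b_i-b_j))$ in $\Gamma^\circ$, and $(c_ic_j(b_i-b_j))+G_m$ in $\Gamma^\circ/(p^m-q^m)$. For $r=n-1$ both rings are $k[q]$ and both ideals are zero. Let $r\le n-2$. On the $\emptyset$-pieces $p$ is a non-zerodivisor. On the $\Lambda'$-pieces we eliminate $p=b_iq$. The remaining relations are $q(b_i-b_j)$ for the first ring, and $q(b_i-b_j)$, $q^m(b_i^m-1)$ for the second, with $i,j\in\Lambda'$. Their colons by $b_i^eq^e$ are $(b_i-b_j)$ and $(b_i-b_j,\,b_i^m-1)$. This proves the claim. Hence
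\[
\fa'_m:p^e=\fa'_m+(c_ic_j(b_i-b_j))+(x,v)G_m .
\]
Fact 1.2 gives the first formula, and its part of degree zero is the second.
\end{proof}

For $r=n-1$ we have $p=q$ in $\Gamma$, and $\Gamma=\Gamma_m=k[q]/(q^e)$. The other levels are as follows.

\begin{lemma}
Let $r\le n-2$.
\begin{enumerate}
\item[(1)] $\Ass\Gamma_m$ consists of $(p,q)$ and $(p,q)+C$, of the $(p,q)+\fp_{\Lambda'}$ if $m>1$, and of the $(p,q)+\fp_{\Lambda'}(\alpha)$ with $\alpha^m=1$ if $m<e$.
\item[(2)] $\Ass\,(p^m-q^m)\Gamma$ consists of the $(p)+\fp_\Lambda(0)$, and of the $(p,q)+\fp_{\Lambda'}$ if $m<e$.
\item[(3)] If $r\ge1$, then $\Ass\,(p-q)\Gamma_g$ consists of the $(p,q)+\fp_\Lambda$, and of the $(p,q)+\fp_{\Lambda'}(\alpha)$ with $\alpha^g=1$ and $(1,\alpha)$ admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Grade by the degree $l$ in $p,q$. The component of $\Gamma$ of degree zero is $A$. For $l\ge1$ the element $p$ acts on $\Gamma_+$ as $\theta q$. The component of $\Gamma_+$ of degree $l$ is $q^lF$ if $1\le l<e$, and $q^lF/\theta^eF$ if $l\ge e$.

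(1) Since $p$ and $q$ are nilpotent on $\Gamma_m$, by Fact 1.3 it suffices to find the associated primes over $A$ of the graded components. Degree zero gives the zero ideal. In degree $l\ge1$ the positive part is
\[
F\ \ (l<m),\qquad F/(\theta^m-1)F\ \ (m\le l<e),\qquad 0\ \ (l\ge e),
\]
and the quotient by the positive part is free over $A/C$. By Fact 1.5 it remains only to see that $C$ occurs. If $m=1$, it is associated to the component $A/(c_i(b_i-1))$ of degree one. If $m>1$, the component of degree $e$ is free over $A/C$. It is non-zero because the socle of $k[p,q]/(p^e,p^m-q^m)$ has degree $e+m-2\ge e$.

(2) After inverting $q$, the element $p^m-q^m$ is a unit, and $\Gamma[1/q]=A[\theta,q^{\pm1}]/(\theta^e,\,c_i(b_i-\theta))$ with $\theta=p/q$. This gives the primes $(p)+\fp_\Lambda(0)$. In positive degree, the annihilator of $q$ in $\Gamma$ is $q^{e-1}\theta^eF$. Its intersection with $(p^m-q^m)\Gamma$ is zero if $m=e$. If $m<e$ the intersection is $q^{e-1}\theta^e(\theta^m-1)F\cong F$, which is also killed by $p$.

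(3) Here $1<g<e$. The module lies in degrees $l\ge1$. Its positive part is $(\theta-1)F\cong F$ for $l<g$. For $g\le l<e$ it is $(\theta-1)F/(\theta^g-1)F\cong F/\psi F$, where $\psi=(\theta^g-1)/(\theta-1)$. The roots of $\psi$ are the $\alpha$ in the statement. As in (1), the only other possible prime over $A$ is $C$. It occurs because $\Gamma_1$ vanishes in degree $e$, so that the whole component of $\Gamma_g$ of degree $e$ lies in $(p-q)\Gamma_g$.
\end{proof}

For the second ring we need the primes
\begin{align*}
\fq_{t\alpha\beta}&=(x-y,\ x-\alpha p,\ p-\beta q)+\Pi_{r+1,t}(\beta), & r+1\le t\le n,\\
\fr_{t\alpha\beta\gamma}&=C+(b_1-\alpha,\ b_4-\alpha,\ b_2-\beta,\ b_3-\gamma)+\Pi_{r+2,t}(\beta/\gamma), & r+2\le t\le n.
\end{align*}
By the convention on the unit ideal, $\beta=1$ in the first if $r=n-1$, and $\beta=\gamma$ in the second if $r=n-2$. \emph{In $\fr_{t\alpha\beta\gamma}$ the triple $(\alpha,\beta,\gamma)$ is always required to be admissible.}

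\begin{lemma}
Let $\alpha,\beta,\gamma$ range over the $m$th roots of unity. If $r=n-1$, omit all the primes below that contain $\fb$.
\begin{enumerate}
\item[(1)] $\Ass\,(K_m+G_m)/K_m$ consists of the $\fb+\fp_{\Lambda'}$.
\item[(2)] $\Ass B/(K_m+G_m)$ consists of the $\fq_{t\alpha\beta}$, the $\fb+\fp_{\Lambda'}(\alpha)$, and, if $m>1$, the $\fb+\fr_{t\alpha\beta\gamma}$.
\item[(3)] If $r\ge1$ and $m=g$, then $\Ass K_1/K_g$ consists of the $\fq_{t\alpha\beta}$ with $(1,\alpha,\beta)$ admissible, the $\fb+\fp_{\Lambda'}$, the $\fb+\fp_{\Lambda'}(\alpha)$, and the $\fb+\fr_{t\alpha\beta\gamma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
First invert $y$. Then $p$ and $q$ become units modulo $K_m$, and the module in (1) vanishes. Put $\xi=x/p$, $\eta=p/q$ and $\cA=k[\xi,\eta]/(\xi^m-1,\eta^m-1)$, with the further relation $\eta=1$ if $r=n-1$. Then
\[
(B/K_m)[1/y]=\bigl((\cA\otimes A)/O_{r+1}(\eta)\bigr)[q^{\pm1}],
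\]
and the module in (3) becomes the ideal $(\xi-1,\eta-1)$. Fact 1.6 gives the stated primes $\fq_{t\alpha\beta}$.

For the primes that contain $y$ we compute the kernel of multiplication by $y$. Since $\Delta_m\subseteq K_m$, the ideal $\fb$ acts nilpotently on this kernel, so we need only its associated primes over $A$. If $r=n-1$, then $G_m=0$ and $y$ is a non-zerodivisor on $B/K_m=k[y,q]/(y^m-q^m)$. So let $r\le n-2$. Then $y$ is a non-zerodivisor modulo $K_m+C=(x-y)+\Delta_m+C$, and the kernel lies in the positive part.

Let $V=F/(\theta^m-1)F$, and let $\cH$ be the $A$-submodule of $V$ generated by $H_{r+1}(1,1)$. It is generated by the $c_i-c_j$ and by $c_1\mathfrak h$, where
\[
\mathfrak h=\bigl(b_1-b_4,\ c_{r+2,i}(b_2-b_{r+2,i}b_3)\bigr)+H_{r+2}(1,1)\subseteq B_{r+1}.
\]
Since $\theta^l(c_i-c_j)\equiv(b_i^l-b_j^l)c_1$ modulo $\cH$, for every $l\ge1$ the sum $\cH+\theta\cH+\dots+\theta^l\cH$ equals
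\[
\cH'=\cH+\sum_{i,j}A\,(b_i-b_j)c_1 .
\]
The positive part of $B/(x-y,\,c_i(p-b_iq),\,c_ic_j(b_i-b_j))$ is $F[y,q]$, with $p=\theta q$. To get $(B/K_m)_+$ we impose $q^m=y^m$ and $y(\theta^m-1)=0$, and then divide by all $y^{e+a}q^l\theta^{l'}\cH$ with $a\ge0$ and $0\le l'\le l$. The result is
\[
(B/K_m)_+=\bigoplus_{a\ge0,\ 0\le l<m}y^aq^l\,V_{al},\qquad
V_{al}=\begin{cases}
F&\text{if }a=0,\\
V&\text{if }1\le a<e,\\
V/\cH&\text{if }e\le a<e+m\text{ and }l=0,\\
V/\cH'&\text{otherwise.}
\end{cases}
\]
Multiplication by $y$ is given by the natural surjections $V_{al}\to V_{a+1,l}$. So its kernel is the direct sum of the three $A$-modules
\[
Y_1=\bigoplus_{0\le l<m}q^l(\theta^m-1)F,\qquad
Y_2=y^{e-1}\cH\oplus\bigoplus_{0<l<m}y^{e-1}q^l\cH',\qquad
Y_3=y^{e+m-1}\,\cH'/\cH .
\]

By Fact 1.5, $\Ass_AY_1=\{\fp_{\Lambda'}\}$ and $\Ass_AV=\{\fp_{\Lambda'}(\alpha)\}$. The module $V/\cH$ is killed by $D_{r+1}$, which lies in no $\fp_{\Lambda'}(\alpha)$. Hence $\cH$ and $\cH'$ have the same associated primes as $V$.

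The module $\cH'/\cH$ is killed by $C$, because modulo $\cH$ any of $c_1,\dots,c_4$ times $(b_i-b_j)c_1$ is $c_ic_j(b_i-b_j)=0$. So it lies in the part of $V/\cH$ of degree one, which is $B_{r+1}/(\mathfrak h+(b_i^m-1))$, and there it is the ideal $(b_i-b_j)$. This ring is
\[
(\cA'\otimes A_{r+2})/O_{r+2}(b_2/b_3),\qquad \cA'=k[b_1,b_2,b_3]/(b_1^m-1,\,b_2^m-1,\,b_3^m-1),
\]
with the further relation $b_2=b_3$ in $\cA'$ if $r=n-2$. Thus $Y_3=0$ if $m=1$. If $m>1$, Fact 1.6 gives $\Ass_AY_3=\{\fr_{t\alpha\beta\gamma}\}$.

The module in (1) is $Y_1$. Dividing by it replaces $V_{0l}=F$ by $V$, so the kernel of $y$ on the module in (2) is $Y_2\oplus Y_3$. The kernel of $y$ on the module in (3) lies in $Y_1\oplus Y_2\oplus Y_3$. Modulo $K_1$ we have $q=y$, $y(\theta-1)F=0$ and $y^eH_{r+1}(1,1)=0$. As $g\ge2$, this kernel therefore contains $q(\theta^g-1)F$, $y^{e-1}q\cH'$ and $Y_3$. So it has all the associated primes of $Y_1\oplus Y_2\oplus Y_3$.
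\end{proof}

\section{Ten more families of associated primes}

Fix $r\in\{0,\dots,n-1\}$ and write $S=S_r$. We analyze $N_r=(u,v)S$ through the filtration $N_r\supseteq uS\supseteq wS$. Eliminating $c_{r1}$ and $c_{r4}$ gives $S=B[u,v,\theta_r]/(u\mathfrak c+\mathfrak d)$, where
\begin{align*}
\mathfrak c&=\bigl(\theta_r-p^h,\ c_i(p-b_iq)\bigr)+p^e\bigl((\theta_r-x^h,\ \theta_r-y^h)+H_{r+1}(x^e,y^e)\bigr),\\
\mathfrak d&=\bigl((\theta_r-q^h)v,\ q^ev-p^eu,\ yv-xu\bigr).
\end{align*}
Thus $N_r/uS\cong B[v,\theta_r]/(\theta_r-q^h,q^e,y)$. Its only associated prime is $(c_{r1},c_{r4},u,q,y,\theta_r)$. The element $\theta_r-p^h$ kills $uS$ and is not in this prime, so it separates the first step of the filtration.

By Fact 1.2 the annihilator of $u$ is $\mathfrak c+(\mathfrak d:u)$. Modulo $u$, the three generators of $\mathfrak d$ are $v$ times the regular sequence $\theta_r-q^h,\,q^e,\,y$. Their relations modulo $u$ are therefore generated by the Koszul relations of this sequence. Applying these relations to the generators of $\mathfrak d$ and dividing by $u$ gives
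\[
\mathfrak d:u=\mathfrak d+\bigl(p^e(\theta_r-q^h),\ x(\theta_r-q^h),\ xq^e-yp^e\bigr).
\]
Now substitute $\theta_r=p^h$. Modulo $(x,v)(p^h-q^h)$ we have $xq^e-yp^e\equiv p^e(x-y)$ and $q^ev-p^eu\equiv p^e(v-u)$. Therefore
\[
uS\cong B[u,v]/\fa_h,\qquad\text{with }\theta_r=p^h\text{ and }c_{r1}=c_{r4}=p^eu .
\]
Since $w=p^eu$, Lemma 3.1 gives
\[
uS/wS\cong\frac{\Gamma\otimes\Omega}{(x,v)(p^h-q^h)},\qquad
wS\cong\frac{B[u,v]}{K_h+(u-v)+uG_h}.
\]
These two modules sit in exact sequences
\begin{gather*}
0\to(p^h-q^h)\Gamma\otimes\Omega/(x,v)\to uS/wS\to\Gamma_h\otimes\Omega\to0,\\
0\to(K_h+G_h)/K_h\to wS\to\bigl(B/(K_h+G_h)\bigr)[u]\to0,
\end{gather*}
which are separated by $x$ and by $u$, respectively. On $uS/wS$ the element $y$ is a non-zerodivisor and $p$ is nilpotent. So $y^h-p^h$, which kills $wS$, separates the second step of the filtration.

Hence $\Ass N_r$ is the disjoint union of the sets of associated primes of $N_r/uS$ and of the four outer modules in these sequences. Lemmas 3.2 and 3.3 with $m=h$, together with Fact 1.4, list them. Here $h=e=d$ if $r=0$, and $h=1<e$ if $r\ge1$.

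Each of these primes contains $\theta_r-\tau^h$, where $\tau=p$ for the primes coming from $\fq_{t\alpha\beta}$ and $\tau=0$ for the others. The corresponding prime of $R$ is a contraction, as described in Proposition 2.2 for $r=0$ and in Proposition 2.3(b) at level $r-1$ otherwise. Contraction replaces $\theta_r-\tau^h$ by
\[
U_0(\tau)=(s-f\tau^d),\qquad
U_r(\tau)=T_{r-1}+(b_{r-1,1}-\tau^gb_{r-1,4},\ b_{r-1,2}-\tau b_{r-1,3})\quad(r\ge1).
\]
Write $U_r=U_r(0)+(c_{r1},c_{r4})$. We have proved:

\begin{theorem}
The associated primes of $J$ coming from the $N_r$ are exactly those in the following table, where $\alpha,\beta,\gamma$ are $h_r$th roots of unity. \qed
\end{theorem}

\begin{center}\small
\begin{tabular}{|l|l|l|l|}\hline
prime & levels & height & in [S4]\\ \hline\hline
$W_5=U_r+(u,q,y)$ & $0\le r\le n-1$ & $8r+5+\delta_{r=0}$ & $P_{-2},Q_7$\\
$W_6=U_r+(p,q,xu-yv)$ & $0\le r\le n-1$ & $8r+5+\delta_{r=0}$ & $P_{-3},Q_9$\\
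$W_7=U_r+(p,q,xu-yv)+\fp_\Lambda$ & $r=0$ & $9+\delta_{\Lambda=\emptyset}$ & $Q_1$\\
$W_8=U_r+(p,q,xu-yv)+\fp_\Lambda(1)$ & $1\le r\le n-2$ & $8r+9$ & $Q_8$\\
$W_9=U_r+(v,x,p)+\fp_\Lambda(0)$ & $0\le r\le n-2$ & $8r+9+\delta_{r=0}$ & $P_{-4},Q_{10}$\\
$W_{10}=U_r+(v,x,p,q)+\fp_{\Lambda'}$ & $1\le r\le n-2$ & $8r+9$ & $Q_{11}$\\
$W_{11}=U_r+(u,v)+\fb+\fp_{\Lambda'}$ & $0\le r\le n-2$ & $8r+11+\delta_{r=0}$ & $Q_3,Q_{17}$\\
$W_{12}=U_r+(u-v)+\fb+\fp_{\Lambda'}(\alpha)$ & $0\le r\le n-2$ & $8r+11+\delta_{r=0}$ & $Q_2,Q_{15}$\\
$W_{13}=U_r+(u-v)+\fb+\fr_{t\alpha\beta\gamma}$ & $r=0$ & $7t+2+4\delta_{t<n}$ & $Q_4$\\
$W_{14}=U_r(p)+\fq_{t\alpha\beta}$ & $0\le r\le n-1$ & $7t+r-\delta_{r>0}+4\delta_{t<n}$ & $P_t,Q_{21}$\\
\qquad${}+(w-p^eu,\ c_{r4}-w,\ u-v)$ &&&\\ \hline
\end{tabular}
\end{center}

\section{Doubly exponentially many embedded primes}

Let $1\le r\le n-1$, so that $g=d^{2^{r-1}}$. By Section 3, $E_{r,1}/E_{r,g}\cong I_1/I_g$. By Lemma 3.1 there is an exact sequence
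\[
0\to K_1/K_g\xrightarrow{\ p^e\ }I_1/I_g\to\frac{I_1+(p^e)}{I_g+(p^e)}\to0 .
\]
Since $B/(I_m+(p^e))=\Gamma[x,y]/(x(p^m-q^m))$, the module on the right is isomorphic to $\bigl((p-q)\Gamma_g\bigr)[x,y]$. It is zero for $r=n-1$. The element $y^g-p^g$ lies in $K_g$ and is monic in $y$, so it separates the sequence. Lemmas 3.2(3) and 3.3(3) give the associated primes of the two ends. By Proposition 2.3(c) at level $r-1$, the corresponding primes of $R$ are obtained by adding
\[
U'_r=T_{r-1}+C_r+(b_{r-1,2},\ b_{r-1,3},\ b_{r-1,1}-p^gb_{r-1,4}).
\]
This gives:

\begin{theorem}
The associated primes of $J$ coming from the $E_{r,1}/E_{r,g_r}$ are exactly those in the following table, where $\alpha,\beta,\gamma$ are $g_r$th roots of unity. \qed
\end{theorem}

\begin{center}\small
\begin{tabular}{|l|l|l|l|}\hline
prime & levels & height & in [S4]\\ \hline\hline
$W_{15}=U'_r+\fq_{t\alpha\beta}$, \ $(1,\alpha,\beta)$ admissible & $1\le r\le n-1$ & $7t+r+1+4\delta_{t<n}$ & $Q_{23}$\\
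$W_{16}=U'_r+(p,q)+\fp_\Lambda$ & $1\le r\le n-2$ & $8r+10+\delta_{\Lambda=\emptyset}$ & $Q_{12},Q_{13}$\\
$W_{17}=U'_r+(p,q)+\fp_{\Lambda'}(\alpha)$, \ $(1,\alpha)$ admissible & $1\le r\le n-2$ & $8r+11$ & $Q_{12}$\\
$W_{18}=U'_r+\fb+\fp_{\Lambda'}$ & $1\le r\le n-2$ & $8r+12$ & $Q_{18}$\\
$W_{19}=U'_r+\fb+\fp_{\Lambda'}(\alpha)$ & $1\le r\le n-2$ & $8r+13$ & $Q_{20}$\\
$W_{20}=U'_r+\fb+\fr_{t\alpha\beta\gamma}$ & $1\le r\le n-2$ & $7t+r+3+4\delta_{t<n}$ & absent\\ \hline
\end{tabular}
\end{center}

\section{The complete list}

Let $d'$ and $g'_r$ be the numbers of $d$th and of $g_r$th roots of unity in $k$.

\begin{theorem}
Let $n,d\ge2$, and let $k$ be an algebraically closed field. The associated primes of $J(n,d)$ are exactly $(s,f)$, $C_0$, and the members of the families $W_1,\dots,W_{20}$, and no prime is listed twice. The minimal ones are $(s,f)$, $C_0$, and the members of $W_5,W_6,W_9,W_{14}$ of level $0$.

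If the characteristic of $k$ does not divide $d$, there are exactly $\nu(n,d)$ embedded primes. If it divides $d$, their number is
\[
\nu(n,d')+1+\sum_{r=1}^{n-2}(15+n-r)+\sum_{r=0}^{n-2}(n-r-1)g'_r ,
\]
which equals $\frac32n(n-1)+171n-277$ when $d$ is a power of the characteristic.
\end{theorem}

\begin{proof}
The list is given by Theorems 2.4, 4.1 and 5.1. By [S2, Proposition 1.5], the minimal primes over $J$ are the $n(d')^2+20$ primes named in the statement.

Suppose that the characteristic does not divide $d$. The number of primes $\fr_{t\alpha\beta\gamma}$ at level $r$, with $g_r$th roots of unity, is $\rho_r=(n-r-1)(g_r^3-g_r)$ for $r\le n-3$, and $\rho_{n-2}=g_{n-2}^2-g_{n-2}$. At level $0$ the embedded primes are those of $W_1,W_2,W_7,W_{11},W_{12},W_{13}$, and there are $47+15d+\rho_0$ of them. At a level $r$ with $1\le r\le n-2$, the three tables contribute
\[
31,\qquad 79+(n-r),\qquad (n-r)(g_r^2-1)+16+30g_r+\rho_r
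\]
primes, respectively. At level $n-1$ there is one prime in each of $W_4,W_5,W_6,W_{14}$, and there are $g_{n-1}-1$ primes in $W_{15}$. The sum is $\nu(n,d)$.

If the characteristic divides $d$, the same count applies with $d'$ in place of $d$, except that the constant tuples are now admissible. They add $n-r$ primes to $W_{15}$, fifteen to $W_{17}$, and $(n-r-1)g'_r$ to $W_{13}$ or $W_{20}$, at each level $r$ at which these families occur.
\end{proof}

Swanson suggested that $W_4$, which is her $Q_{24}$, may play a special role [S4, Question 2]. It is embedded in every characteristic, and its component is necessarily complicated.

\begin{theorem}
Every primary decomposition of $J(n,d)$ has a $W_4$-primary component $Q$ that does not contain the $d^{2^{n-2}}$th power of the variable $b_{n-2,4}\in W_4$. If $Q$ is generated in degrees at most $\mu$, where $\mu\ge3$, then $\mu>d^{2^{n-2}/(8n+2)}$.
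\end{theorem}

\begin{proof}
Composing the embeddings in Propositions 2.2 and 2.3 shows that $J:z=W_4$ for
\[
z=f\,c_{01}c_{11}\cdots c_{n-1,1}\ b_{04}^{e_0}b_{14}^{e_1}\cdots b_{n-2,4}^{e_{n-2}}\ \bigl(b_{n-1,4}^{e_{n-2}}-b_{n-1,3}^{e_{n-2}}\bigr).
\]
So the prime $W_4$ is the intersection of the ideals $Q:z$ over all components $Q$, and hence equals one of them. That $Q$ is $W_4$-primary and does not contain $z$. Therefore it does not contain $b_{n-2,4}^{e_{n-2}}$.

Koll\'ar's effective Nullstellensatz [Ko] says that if an ideal in a polynomial ring in $a$ variables is generated in degrees at most $\mu$, with $\mu\ge3$, then it contains the $\mu^a$th power of every element of its radical. Hence $\mu^{8n+2}>e_{n-2}$.
\end{proof}

\begin{remark}
The last columns of the tables give the comparison with [S4, Theorem 5.8]. No member of the families $Q_{16}$, $Q_{19}$, $Q_{22}$ listed there is associated, and several other families lose some members. The family $W_{20}$ has to be added. For $n\ge3$ its members of level $n-2$ have height $8n+1=\dim R-1$, whereas all the primes listed in [S4] have height at most $8n$. In the smallest case, in characteristic other than $2$, following $Y_3$ through the proofs shows that
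\[
J(3,2):f\,c_{01}c_{11}c_{21}\,b_{04}^3\,b_{14}^5\,(b_{21}+1)(b_{22}-1)
\]
is the prime $(s,f)+C_0+C_1+C_2+\fb_1+(b_{01},b_{02},b_{03},\,b_{21}-1,\,b_{24}-1,\,b_{22}+1,\,b_{23}+1)$. It remains true that no maximal ideal is associated to $J(n,d)$.
\end{remark}

\begin{remark}
Let $k_0$ be any field, with algebraic closure $k$. The ring $R/J$ is free over its analogue with coefficients in $k_0$. By Fact 1.3, the associated primes of $J(n,d)$ over $k_0$ are therefore the contractions of the primes in Theorem 6.1, one for each Galois orbit. Let $n\ge3$ and $d'>1$, and put $g'=(d')^{2^{n-3}}$. The family $W_{15}$ has at least $(g')^2-1$ members with $r=n-2$ and $t=n$, and each orbit has at most $g'-1$ elements. So there are more than $(d')^{2^{n-3}}$ embedded primes over $k_0$. In particular, their number is doubly exponential over $\mathbb Q$ as well.
\end{remark}

Two questions are not settled here.
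\begin{enumerate}
\item What is an explicit irredundant primary decomposition of $J(n,d)$? Is the exponent $d^{2^{n-2}}$ in Theorem 6.2 of the right order for a best choice of the $W_4$-primary component?
\item What are the associated primes of $J(n,d)+(s,f)^2+\sum_rC_r^2$? This is the third question in [S4].
\end{enumerate}

\end{document}
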